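\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Complete numerical invariants for stationary AF-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
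Let $A$ be a square matrix of nonnegative integers. We compute from $A$ a
finite set of arithmetic invariants which classifies the AF-algebra with
constant incidence matrix $A$, in both the stable and the unital case. The
matrix may be singular or reducible. In particular, isomorphism of stationary
AF-algebras is decidable without the assumption of simplicity. For the
centralizers $\fA_J\subseteq\mathcal O_d$ of Bratteli, Jorgensen and
Ostrovs'ky\u\i, this removes the hypothesis $\lambda=m_N$ from their
classification theorem. We give the invariants of $\fA_J$ in closed form when
the eigenvalues not conjugate to $\lambda$ have nested sets of prime divisors.
Examples show that stably isomorphic algebras $\fA_J$ need not be isomorphic,
and that a determinant invariant cannot be omitted.
\end{abstract}
\maketitle

\section*{Introduction}

We first describe the problem and its history, then the results, and then the
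steps of the proof together with their sources.

\subsection*{1. Background and earlier work}

A nonnegative integer matrix $A$ defines the dimension group
$G(A)=\varinjlim(\Z^N,A)$. By Elliott's theorem \cite{Ell}, the ordered group
$G(A)$ classifies the stable AF-algebra with constant incidence matrix $A$.
The pairs $(G(A),u)$, with $u$ an order unit, classify the unital ones. The
difficulty is to recognize from the matrices when two such groups are
isomorphic.

Bratteli, Jorgensen and Ostrovs'ky\u\i\ \cite{BJO} sought numerical invariants
for this purpose. Their algebras $\fA_J$ are centralizers of KMS states on
Cuntz algebras, and have the incidence matrices
\begin{equation}\label{eq:J}
J=\begin{pmatrix}m_1&1&&\\ \vdots&&\ddots&\\ m_{N-1}&&&1\\ m_N&0&\cdots&0\end{pmatrix},
\qquad m_i\ge0,\quad m_N\neq0,\quad \gcd\{i\mid m_i\ne0\}=1.
\end{equation}
Let $f$ be the characteristic polynomial of $J$ and $\lambda$ its
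Perron--Frobenius root. Write $\Prim(n)$ for the set of prime factors of $n$.
The principal classification theorem of that memoir, whose proof in general
rank is due to Kim and Roush, concerns the case $\lambda=m_N$. It says that
$N$, $\Prim(\lambda)$ and the integer $I(J)=\frac{df}{dt}(\lambda)$ then form
a complete invariant, both for isomorphism and for stable isomorphism
\cite[Theorem 17.18, Corollary 17.21]{BJO}.

Bratteli, Jorgensen, Kim and Roush \cite{BJKR1,BJKR2} went on to prove that
stable isomorphism is decidable for primitive matrices. They found complete
numerical invariants for certain subclasses, notably $|\det A|=\lambda$, and
left the general case unresolved. Earlier, Handelman \cite{Han} had introduced
ideal class invariants for stationary dimension groups. More recently,
Sabitova \cite{Sab} gave $p$-adic criteria for isomorphism of the unordered
groups $G(A)$. For effectively presented diagrams that are not stationary,
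isomorphism is undecidable \cite{Mun}.

\subsection*{2. The results}

Our main result, Theorem \ref{thm:main}, gives a complete set of invariants
for every pair $(G(A),u)$ with $u\in G(A)$. The choice $u=0$ is the stable
case. Nothing is assumed about the eigenvalues, the determinant or the
irreducibility of $A$. The invariants are of three kinds.
\begin{enumerate}
\item[(i)] The \emph{primary invariants} (Definition \ref{def:primary}). They
record the components of $A$, the prime divisors of its eigenvalues, some
ideals, ideal classes and signs, and an integer $I(A)$ which generalizes
$I(J)$.
\item[(ii)] Finitely many integers $\nu$. Each is the number of solutions of
a system of linear congruences, whose modulus in the stable case is $I(A)$.
\item[(iii)] A determinant $\delta$, which lies in a finite abelian group of
residue classes.
\end{enumerate}
All of them are computable. Hence the decidability theorem of \cite{BJKR1}
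extends to reducible matrices, with or without an order unit (Corollary
\ref{cor:dec}).

The list (ii) is long in general, and we claim no bound on the running time.
One should not expect a simple formula in this generality, since the problem
contains simultaneous similarity of pairs of matrices (Example
\ref{ex:wild}).

For a large class of the matrices \eqref{eq:J} we do obtain a closed form
(Theorem \ref{thm:chain}). Here $\lambda$ may have any degree. The class
contains all $J$ with $N=2$ and all $J$ whose group of infinitesimals is
finitely generated. Corollary \ref{cor:int} treats integral $\lambda$, and the
theorem for $\lambda=m_N$ is its simplest case. Two features of that theorem
do not survive in general. Stable isomorphism of the algebras $\fA_J$ does not
imply isomorphism (Example \ref{ex:stable}), and the invariant $\delta$
becomes necessary (Example \ref{ex:delta}).

\subsection*{3. Outline and sources}

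Section \ref{sec:order} describes the order on $G(A)$ by finitely many
subspaces and functionals. It uses the known description of the traces on a
reducible stationary diagram \cite{TS,BKMS}. Section \ref{sec:eig} shows that
order isomorphisms are block triangular over certain number fields. The use of
prime divisors of eigenvalues to constrain isomorphisms comes from
\cite{BJKR1}, as does the aim of reducing to congruences and norm conditions.
The decomposition of $G(A)$ up to finite index is essentially that of Dugas
\cite{Dug}.

Section \ref{sec:hull} embeds $G(A)$ canonically, with finite index, in a
direct sum of modules over Dedekind rings. The construction is modelled on
Burkhardt's regulator of an almost completely decomposable group
\cite{Bur,Mad}. Section \ref{sec:main} solves the resulting finite problem.
The counting argument there is an instance of Lov\'asz's method \cite{Lov}.
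The division into a local invariant and a determinant follows the theory of
genera of lattices \cite{Jac,Mad}. Sections \ref{sec:chain} and \ref{sec:ex}
contain the closed form and the examples.

Throughout, objects attached to a second matrix are marked with a prime.

\section{The dimension group of a nonnegative matrix}\label{sec:order}

Here we express the order on $G=G(A)$ in linear terms. We exclude nilpotent
$A$, for which $G=0$. Put $V=G\otimes\Q$, and extend group homomorphisms
linearly. The matrix $A$ acts invertibly on $V$. If $\cL$ is the image of the
first copy of $\Z^N$, then $A\cL\subseteq\cL$ and $G=\bigcup_nA^{-n}\cL$.

Replacing $A$ by a power does not change the ordered group $G$. We may
therefore assume that the zeros of $A^n$ occupy the same positions for all
large $n$. A primitive matrix has this property already. Write $v\to w$ if
$(A^n)_{wv}>0$ for large $n$. This relation is transitive. If $v\to w$, there
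is a vertex $z$ with $v\to z\to z\to w$, because a long path contains a cycle.

The vertices with $z\to z$ fall into classes under mutual access, which we
call \emph{components}. They form a set $\cP$, partially ordered by $\to$. The
diagonal block $A_c$ of a component $c$ is primitive. Let $\lambda_c$ be its
Perron--Frobenius eigenvalue.

A set $H\subseteq\cP$ is \emph{hereditary} if $b\in H$ and $b\to c$ imply
$c\in H$. Let $\langle c\rangle$ be the hereditary set generated by $c$. For
hereditary $H$, put $\hat H=\{w\mid c\to w\text{ for some }c\in H\}$. Let
$G_H\subseteq G$ be the dimension group of the submatrix on $\hat H$, and let
$V_H$ be its span. Since $G/G_H$ is a limit of free groups, $G_H=G\cap V_H$.

\begin{lemma}\label{lem:ideals}
The map $H\mapsto G_H$ is a lattice isomorphism onto the order ideals of $G$.
It takes unions to sums and intersections to intersections. Each $G_H$ has an
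order unit.
\end{lemma}

\begin{proof}
A positive element $x$ is represented at all late levels by nonnegative
vectors. Their support is eventually a fixed union of sets $\{w\mid v\to w\}$.
It therefore equals $\hat H$ for a unique hereditary $H$, and every $H$
occurs. A positive element is dominated by a multiple of $x$ exactly when its
eventual support lies in $\hat H$. Thus $x$ generates $G_H$. There are
finitely many $H$, so every order ideal has this form. Finally, sums and
intersections of order ideals in a dimension group are order ideals.
\end{proof}

Call $c\in H$ \emph{distinguished in $H$} if $\lambda_b<\lambda_c$ for every
$b\in H\setminus\{c\}$ with $b\to c$. There is a largest hereditary set $D(c)$
in which $c$ is distinguished. We use two known facts.
\begin{enumerate}
\item[(F1)] In a nonzero dimension group with an order unit, an element is an
order unit if and only if every nonzero positive homomorphism to $\R$ is
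strictly positive on it \cite[Theorem 1.4]{EHS}.
\item[(F2)] If $c$ is distinguished in $H$, the submatrix on $\hat H$ has a
nonnegative left eigenvector for $\lambda_c$ with support
$\{v\in\hat H\mid v\to c\}$, unique up to scale. These vectors generate the
cone of positive homomorphisms $G_H\to\R$ and span its extreme rays
\cite[Theorem 4.2]{TS}; see also \cite[Section 3]{BKMS}.
\end{enumerate}
Let $\tau_c$ be the homomorphism on $G_{D(c)}$ given by (F2). The number
$\lambda_c$ is a simple eigenvalue of the submatrix on the support of the
eigenvector. We can therefore scale $\tau_c$ so that
$\tau_c(V_{D(c)})=\Q(\lambda_c)$. The extreme rays for $G_H$ are spanned by
the restrictions of the $\tau_c$ with $c\in H\subseteq D(c)$.

\begin{lemma}\label{lem:order}
A group isomorphism $\Lambda\colon G\to G'$ is an order isomorphism if and
only if the partially ordered sets $\cP$ and $\cP'$ can be identified so that,
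for all $H$ and $c$,
\[
\Lambda G_H=G'_H,\qquad D(c)=D'(c),\qquad
\tau'_c\Lambda=\kappa_c\tau_c\text{ on }G_{D(c)}\text{ for some }\kappa_c>0.
\]
\end{lemma}

\begin{proof}
An order isomorphism identifies the lattices of ideals. It therefore
identifies their join-irreducible elements, which are the
$G_{\langle c\rangle}$. It also preserves the extreme rays in (F2). The ray of
$\tau_c|_{G_H}$ determines $c$, because for $b\in H$ it is nonzero on
$G_{\langle b\rangle}$ exactly when $b\to c$. This proves necessity.

A nonzero element is positive exactly when it is an order unit of some $G_H$.
So sufficiency follows from (F1) and (F2).
\end{proof}

\section{Invariants related to the prime divisors of the eigenvalues}\label{sec:eig}

We now split $V$ into blocks with respect to which all order isomorphisms are
triangular. Let $\bar\Z\subseteq\bar\Q\subseteq\mathbb C$ be the ring of all
algebraic integers. The \emph{type} of a nonzero $\mu\in\bar\Z$ is the set of
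maximal ideals of $\bar\Z$ containing $\mu$.

A type $T$ has finitely many Galois conjugates. Hence $\sigma T\subseteq T$
implies $\sigma T=T$, and inclusion induces a partial order on the Galois
orbits of types. Fix one representative in each orbit. Let $K_T$ be the fixed
field of the stabilizer of $T$. Then $K_T\subseteq\Q(\mu)$ whenever $\mu$ has
type $T$.

Let $K\supseteq K_T$ be a number field with ring of integers $O_K$. It
contains an algebraic integer $\xi$ of type $T$, for instance the norm of
$\mu$ from $K(\mu)$. Put $O(K,T)=O_K[1/\xi]$. This Dedekind ring does not
depend on $\xi$. A \emph{lattice} in a finite-dimensional $K$-space will mean
a finitely generated spanning $O(K,T)$-submodule.

Consider two such spaces, belonging to pairs $(K,T)$ and $(K',T')$. A
$\Q$-linear map between them is \emph{bounded} if it carries a lattice into a
lattice. Equivalently, a nonzero integer multiple of it carries a given
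lattice into a given lattice.

\begin{lemma}\label{lem:bounded}
Write a $\Q$-linear map $\phi\colon K\to K'$ as $\sum_\sigma z_\sigma\sigma$,
where $\sigma$ runs over the embeddings $K\to\bar\Q$ and $z_\sigma\in\bar\Q$.
Then $\phi$ is bounded if and only if $z_\sigma=0$ whenever
$\sigma T\not\subseteq T'$. In particular, if $T=T'$ and $K=K'=K_T$, every
bounded map is $K$-linear.
\end{lemma}

\begin{proof}
If $\sigma T\subseteq T'$, then $\sigma(O(K,T))\subseteq\bar\Z[1/\xi']$. This
gives sufficiency, after clearing the denominators of the $z_\sigma$.

Conversely, suppose $\phi(O(K,T))\subseteq O(K',T')$. For an integral basis
$(b_k)$ of $K$ we have
\[
\phi(b_k\xi^{-n})=\sum_\sigma\sigma(b_k)\,z_\sigma\sigma(\xi)^{-n}.
\]
By Cramer's rule, $dz_\sigma\sigma(\xi)^{-n}\in\bar\Z[1/\xi']$ for all $n$,
where $d$ is the discriminant of $K$. If a prime outside $T'$ divides
$\sigma(\xi)$, this forces $z_\sigma=0$.
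\end{proof}

Let $A=A_sA_u$ be the multiplicative Jordan decomposition on $V$. For each
component $c$, choose an $A_s$-invariant complement $W_c$ of
$V_{\langle c\rangle\setminus\{c\}}$ in $V_{\langle c\rangle}$. Lemma
\ref{lem:ideals} and induction on $H$ give $V_H=\bigoplus_{c\in H}W_c$. The
eigenvalues of $A_s$ on $W_c$ are the nonzero eigenvalues of $A_c$.

Decompose $W_c$ into simple $A_s$-modules. Each is a field $\Q(\mu)$ on which
$A_s$ acts as $\mu$, and $\mu$ may be replaced by any conjugate. We group the
summands into \emph{blocks} $V_i$. Each block has a component $c_i$, a field
$K_i$ and a type $T_i$, as follows.
\begin{itemize}
\item Exactly one summand of $W_c$ has the eigenvalue $\lambda_c$. It is the
\emph{Perron block} of $c$. Its field is $\Q(\lambda_c)\subseteq\R$ and its
type is that of $\lambda_c$.
\item In each other summand, choose $\mu$ so that its type is one of the fixed
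representatives. The summands of $W_c$ with a given type $T$ form one block,
regarded as a vector space over $K_T$.
\end{itemize}
Put $O_i=O(K_i,T_i)$ and $n_i=\dim_{K_i}V_i$. For a non-Perron block, $n_i$
counts the eigenvalues of $A_{c_i}$ that have type $T_i$ and are not conjugate
to $\lambda_{c_i}$.

Since $\tau_cA_s=\lambda_c\tau_c$, the functional $\tau_c$ can be nonzero only
on summands with the eigenvalue $\lambda_c$. Suppose such a summand lies in
$W_b$ with $b\in D(c)\setminus\{c\}$. Then $\lambda_b\ge\lambda_c$, so
$b\not\to c$, and $\tau_c$ vanishes on $W_b$. We identify the Perron block of
$c$ with $\Q(\lambda_c)$ by means of $\tau_c$. Then
\begin{equation}\label{eq:tau}
\tau_c\text{ is the projection of }V_{D(c)}\text{ onto the Perron block of }c.
\end{equation}

\begin{lemma}\label{lem:comm}
If $B^0$ is a direct sum of lattices in the $V_i$, then
$dB^0\subseteq G\subseteq d^{-1}B^0$ for some positive integer $d$.
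\end{lemma}

\begin{proof}
Let $\cL_s$ be the sum of the rings of integers of the simple summands
$\Q(\mu)$. By the binomial formula, the matrices $A_u^n$, $n\in\Z$, have a
common denominator. Hence $d\cL_s\subseteq A_u^{-n}\cL\subseteq d^{-1}\cL_s$
with $d$ independent of $n$. Apply $A_s^{-n}$ and take the union over $n\ge0$.
This proves the claim for $\bigoplus O_{\Q(\mu)}[1/\mu]$, which is a sum of
lattices. It follows for any other $B^0$.
\end{proof}

The \emph{spectral data} of $A$ consist of the partially ordered set $\cP$,
the sets $D(c)$, and for each $c$ the triples $(K_i,T_i,n_i)$ of its blocks,
with the Perron block marked. A \emph{matching} of $A$ with $A'$ is an
isomorphism $\cP\to\cP'$ which preserves these data. It identifies the two
sets of blocks. There are finitely many matchings, and at most one if $A$ is
primitive.

For $i\neq j$, write $i\prec j$ if the following three conditions hold:
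\begin{itemize}
\item $c_i\to c_j$;
\item $T_j$ contains a conjugate of $T_i$;
\item if $j$ is a Perron block, then $c_i\notin D(c_j)$.
\end{itemize}
This is a strict partial order. Indeed, $i\prec j\prec i$ would force $i$ and
$j$ to be non-Perron blocks with the same component and type. The three
conditions are transitive because each $D(c)$ is hereditary.

Consider spaces $\bigoplus_iX_i$ in which $X_i$ is a finite-dimensional
$K_i$-space. Let $\phi$ be a $\Q$-linear map between two of them, with entry
$\phi_{ji}$ from block $i$ to block $j$. Call $\phi$ \emph{admissible} if each
$\phi_{ii}$ is $K_i$-linear, $\phi_{ji}$ is bounded for $i\prec j$, and all
other entries vanish. Composites of admissible maps are admissible. By
triangularity, so is the inverse of an admissible bijection between spaces
with the same block dimensions. When the Perron blocks are identified with
their fields, call $\phi$ \emph{positive} if $\phi_{ii}>0$ for every Perron
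block $i$.

\begin{proposition}\label{prop:adm}
Every order isomorphism $G\to G'$ induces a matching. The order isomorphisms
which induce a given matching are exactly the positive admissible bijections
$\Lambda\colon V\to V'$ with $\Lambda G=G'$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be an order isomorphism, and identify $\cP$ with $\cP'$ by Lemma
\ref{lem:order}. By Lemma \ref{lem:comm}, all entries of $\Lambda$ and
$\Lambda^{-1}$ are bounded. We have $\kappa_c\Q(\lambda_c)=\Q(\lambda'_c)$, so
the two fields are equal. Multiplication by $\kappa_c$ and its inverse are
bounded. By Lemma \ref{lem:bounded}, $\lambda_c$ and $\lambda'_c$ have the
same type.

On passing to the quotient
$V_{\langle c\rangle}/V_{\langle c\rangle\setminus\{c\}}$, the map $\Lambda$
induces an isomorphism from $W_c\cap\ker\tau_c$ to $W'_c\cap\ker\tau'_c$.
These spaces are the sums of the non-Perron blocks. For each $T$, Lemma
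\ref{lem:bounded} shows that this isomorphism and its inverse respect the sum
of the blocks whose type contains a conjugate of $T$. Comparing dimensions, by
descending induction on the orbits of types, we see that the identification is
a matching.

Now suppose $\Lambda_{ji}\ne0$ with $i\ne j$. The three conditions for
$i\prec j$ follow, in turn, from $\Lambda V_H=V'_H$, from Lemma
\ref{lem:bounded}, and from \eqref{eq:tau} with Lemma \ref{lem:order}. The
diagonal entry of a Perron block is $\kappa_c>0$. The other diagonal entries
are linear by Lemma \ref{lem:bounded}.

Conversely, a positive admissible bijection maps $V_H$ onto $V'_H$. By
\eqref{eq:tau} it multiplies each $\tau_c$ by a positive number. So Lemma
\ref{lem:order} applies.
\end{proof}

\section{The invariants $I(A)$, $[C_i]$, $\fu_i$ and $\fu_i^-$}\label{sec:hull}

The sum of lattices in Lemma \ref{lem:comm} is not preserved by isomorphisms.
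The purpose of this section is to replace it by one that is.

Regard $K_i$ as a space concentrated in block $i$, and put
\[
M_i=\{\phi\colon V\to K_i\text{ admissible}\mid\phi(G)\subseteq O_i\},\qquad
M_i^-=\{\phi\in M_i\mid\phi(V_i)=0\}.
\]
These $O_i$-modules are finitely generated, since they embed in
$\Hom_\Z(\cL,O_i)$. By Lemma \ref{lem:comm}, every admissible map $V\to K_i$
has a nonzero integer multiple in $M_i$.

An element of $M_i^-$ is a sum of composites of a coordinate functional on
some $V_j$, $j\prec i$, with a bounded map $K_j\to K_i$. We may therefore
define $\beta_i$ recursively as the least positive integer such that
\begin{equation}\label{eq:beta}
\beta_iM_i^-\subseteq\sum_{j\prec i}\Hom_\Z(O_j,O_i)\circ\beta_jM_j.
\end{equation}
The right side is the group generated by the indicated composites, and is an
$O_i$-module. Put
\[
C=\{x\in V\mid\beta_iM_i(x)\subseteq O_i\text{ for all }i\},\qquad
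C_i=\{x\in V_i\mid\beta_iM_i(x)\subseteq O_i\}.
\]

\begin{lemma}\label{lem:hull}
Each $C_i$ is a lattice. There is an admissible map $\gamma\colon V\to V$,
with identity diagonal entries, such that $\gamma C=\bigoplus_iC_i$. The group
$G$ has finite index in $C$. Every order isomorphism $\Lambda\colon G\to G'$
satisfies $\Lambda C=C'$ and $\Lambda_{ii}C_i=C'_i$.
\end{lemma}

\begin{proof}
Restriction to $V_i$ identifies $M_i/M_i^-$ with a lattice in the dual of
$V_i$. Hence $C_i$ is a lattice. The quotient is projective, so we can write
$M_i=M_i^-\oplus M_i^+$. For $x\in V$, define $(\gamma x)_i\in V_i$ by
\[
\phi((\gamma x)_i)=\phi(x)\qquad\text{for all }\phi\in M_i^+.
\]
Writing this in dual bases shows that $\gamma$ is admissible, and
$\gamma_{ii}=1$.

By \eqref{eq:beta} and induction along $\prec$, the conditions contributed by
$M_i^-$ to the definition of $C$ are redundant. The conditions contributed by
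$M_i^+$ say that $(\gamma x)_i\in C_i$. Thus $\gamma C=\bigoplus C_i$.

Clearly $G\subseteq C$. Since $\gamma^{-1}$ has bounded entries, Lemma
\ref{lem:comm} gives $dC\subseteq G$ for some $d$. The group $C/dC$ is finite
because $C$ is torsion-free of finite rank.

Finally, Proposition \ref{prop:adm} gives $M_i=M'_i\circ\Lambda$. For
$\phi\in M'_i$, the restriction of $\phi\Lambda$ to $V_i$ is
$\phi\Lambda_{ii}$. Hence the modules $M_i^-$ correspond as well,
$\beta_i=\beta'_i$, and the last assertion follows.
\end{proof}

Put
\[
I(A)=[C:G],
\]
and let $[C_i]$ be the Steinitz class of $C_i$ in the class group of $O_i$.
Now fix $u=(u_i)\in G$, and define ideals of $O_i$ by
\[
\fu_i=\beta_iM_i(u),\qquad\fu_i^-=\beta_iM_i^-(u).
\]
Call the block $i$ \emph{exposed} if $\fu_i^-=0$. In that case
\begin{equation}\label{eq:exposed}
(\phi u)_i=\phi_{ii}u_i\quad\text{for every admissible map $\phi$ defined on }V.
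\end{equation}
If $i$ is exposed, then $u_i=0$ exactly when $\fu_i=0$, and otherwise
$C_i\cap K_iu_i=\fu_i^{-1}u_i$. Let $\varepsilon_i$ be the sign of $u_i$ if
$i$ is an exposed Perron block with $u_i\neq0$. In all other cases let
$\varepsilon_i=1$.

\begin{definition}\label{def:primary}
The \emph{primary invariants} of $(A,u)$ are the spectral data, the integer
$I(A)$, and the objects $[C_i]$, $\fu_i$, $\fu_i^-$, $\varepsilon_i$ for all
blocks $i$.
\end{definition}

An order isomorphism taking $u$ to $u'$ preserves the primary invariants. This
follows from Lemma \ref{lem:hull}, its proof, and \eqref{eq:exposed}. When
$u=0$ all blocks are exposed and the last three items are trivial.

\section{Complete classification in the general case}\label{sec:main}

We now place all pairs with the same primary invariants inside one group $B$,
and reduce their classification to a finite quotient of $B$.

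For each value of the primary invariants, fix lattices
$B_i\subseteq K_i^{n_i}$ of Steinitz class $[C_i]$, and put $B=\bigoplus B_i$.
If $i$ is exposed and $\fu_i\neq0$, take $B_i$ in the form
$\fu_i^{-1}\oplus B_i^\circ$ and put $w_i=(\varepsilon_i,0)$. For all other
$i$ put $w_i=0$.

A \emph{frame} for $(A,u)$ is a positive admissible bijection
$\theta\colon V\to\bigoplus K_i^{n_i}$ such that
\[
\theta C=B,\qquad(\theta u)_i=w_i\quad\text{for all exposed }i.
\]
Frames exist. Indeed, a lattice is determined by its rank and Steinitz class,
and $C_i\cap K_iu_i$ is a direct summand of $C_i$. So we may compose the map
$\gamma$ of Lemma \ref{lem:hull} with suitable isomorphisms $C_i\to B_i$.

Let $\cE$ be the ring of admissible maps $\phi$ with $\phi B\subseteq B$ and
$\phi_{ii}w_i\in K_iw_i$ for all $i$. Divide $B$ into \emph{pieces}
$B_\alpha$ as follows. If $w_i=0$, then $B_i$ is one piece. Otherwise its
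pieces are $\fu_i^{-1}$ and, when it is nonzero, $B_i^\circ$. Write $O_\alpha$
for the ring of a piece. By triangularity,
\begin{equation}\label{eq:E}
\cE=\bigoplus_\alpha\End_{O_\alpha}(B_\alpha)\oplus\mathcal N,
\end{equation}
where $\mathcal N$ is a nilpotent ideal. The diagonal determinants
$\det_\alpha\colon\cE\to O_\alpha$ are therefore multiplicative.

Define groups $U_\alpha\subseteq O_\alpha^\times$ as follows. For the pieces
$\fu_i^{-1}$, take $U_\alpha=\{1\}$. For the remaining Perron blocks, take the
positive units. For all other pieces, take all units. Then
\[
\Gamma=\{g\in\cE\mid\det\nolimits_\alpha g\in U_\alpha\text{ for all }\alpha\}
\]
is the group of positive admissible automorphisms of $B$ with $g_{ii}w_i=w_i$
for all $i$. By \eqref{eq:exposed}, the frames for $(A,u)$ form one orbit
under composition with $\Gamma$.

Let $a$ be the least positive integer lying in all the nonzero ideals
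$\fu_i^-$, with $a=1$ if there are none. Put
\[
\ell=aI(A),\qquad\bar B=B/\ell B,\qquad\bar\cE=\cE/\ell\cE,\qquad
\Delta=\prod_\alpha(O_\alpha/\ell O_\alpha)^\times/\bar U_\alpha,
\]
where $\bar U_\alpha$ is the image of $U_\alpha$. These objects are finite and
depend only on the primary invariants. The maps $\det_\alpha$ combine to a
homomorphism $\det\colon\bar\cE^\times\to\Delta$.

\begin{lemma}\label{lem:lift}
The image of $\Gamma$ in $\bar\cE^\times$ is the kernel of $\det$.
\end{lemma}

\begin{proof}
The image lies in the kernel by definition. Given an element of the kernel,
lift its $\mathcal N$-component in \eqref{eq:E} arbitrarily. It remains to
treat one piece $B_\alpha$, which we write as a direct sum of fractional
ideals. Each summand is free of rank one modulo $\ell$.

After multiplying one summand by an element of $U_\alpha$, we may assume that
the determinant is $1$ modulo $\ell$. Over the finite commutative ring
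$O_\alpha/\ell O_\alpha$, a matrix of determinant $1$ is a product of
elementary matrices. Each elementary matrix lifts to a unipotent automorphism
of $B_\alpha$, because the summands are projective.
\end{proof}

By a \emph{pair} we mean a subgroup of $\bar B$ together with an element of
$\bar B$. For pairs $(Y,y)$ and $(X,x)$, put
\begin{equation}\label{eq:nu}
\nu_{Y,y}(X,x)=\#\{\phi\in\bar\cE\mid\phi X\subseteq Y,\ \phi x=y\}.
\end{equation}
The conditions on $\phi$ are linear congruences. No invertibility is required.

\begin{lemma}\label{lem:count}
We have $\nu_{Y,y}=\nu_{Y',y'}$ if and only if a unit of $\bar\cE$ carries
$(Y,y)$ to $(Y',y')$.
\end{lemma}

\begin{proof}
Sufficiency is clear. The condition $\phi X\subseteq Y$ means
$X\subseteq\phi^{-1}Y$. By descending induction on $X$, the function
$\nu_{Y,y}$ determines the number of $\phi$ with $\phi^{-1}Y=X$ and
$\phi x=y$. This number is positive for $(X,x)=(Y,y)$. So if the two functions
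agree, there are $\phi,\psi\in\bar\cE$ with
\[
\phi^{-1}Y'=Y,\quad\phi y=y',\qquad\psi^{-1}Y=Y',\quad\psi y'=y.
\]

Choose $k\ge1$ such that $e=(\psi\phi)^k$ and $e'=(\phi\psi)^k$ are
idempotent. Left multiplication by $\phi e=e'\phi$ is an isomorphism
$e\bar\cE\to e'\bar\cE$ of right modules. Its inverse is multiplication by
$e(\psi\phi)^{k-1}\psi$. The Krull--Schmidt theorem then gives
$(1-e)\bar\cE\cong(1-e')\bar\cE$. The sum of these two isomorphisms is left
multiplication by a unit $g$, and $e'g=ge=\phi e$.

Since $ey=y$, we have $gy=y'$. For $z\in\bar B$,
\[
gz\in Y'\iff e'gz\in Y'\iff\phi ez\in Y'\iff ez\in Y\iff z\in Y.\qedhere
\]
\end{proof}

Fix a base pair $(X_0,x_0)$ in each $\bar\cE^\times$-orbit of pairs.

\begin{definition}\label{def:nu}
Choose a frame $\theta$ for $(A,u)$. Put $Y=\theta G/\ell B$ and
$y=\theta u+\ell B$.
\begin{enumerate}
\item[(i)] The invariant $\nu(A,u)$ is the finite list of integers
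\eqref{eq:nu}, indexed by all pairs $(X,x)$.
\item[(ii)] Write $(Y,y)=g(X_0,x_0)$ with $g\in\bar\cE^\times$. The invariant
$\delta(A,u)$ is the class of $\det g$ in
$\Delta/\det\operatorname{Stab}(X_0,x_0)$.
\end{enumerate}
\end{definition}

A change of frame moves $(Y,y)$ by an element of $\Gamma$, so neither
invariant depends on the frame. By Lemma \ref{lem:count}, the group in which
$\delta$ lies is determined by the primary invariants and $\nu$.

\begin{theorem}\label{thm:main}
Let $A$ and $A'$ be non-nilpotent square matrices of nonnegative integers. Let
$u\in G(A)$ and $u'\in G(A')$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an order isomorphism $G(A)\to G(A')$ taking $u$ to $u'$.
\item[(b)] Under some matching, $(A,u)$ and $(A',u')$ have the same primary
invariants, $\nu(A,u)=\nu(A',u')$, and $\delta(A,u)=\delta(A',u')$.
\end{enumerate}
With $u=u'=0$, these invariants classify the stable stationary AF-algebras.
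With $u$ and $u'$ the classes of the identities, they classify the unital
ones, and in particular all the algebras $\fA_J$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be as in (a). We have seen that the primary invariants agree
under the induced matching. If $\theta'$ is a frame for $(A',u')$, then
$\theta'\Lambda$ is a frame for $(A,u)$. The two frames give the same pair,
which proves (b).

Assume (b), and choose frames $\theta$ and $\theta'$. By Lemma
\ref{lem:count}, the resulting pairs have the form $g_1(X_0,x_0)$ and
$g_2(X_0,x_0)$ for the same base pair. Since the invariants $\delta$ agree,
there is $h\in\operatorname{Stab}(X_0,x_0)$ with $\det(g_2hg_1^{-1})=1$ in
$\Delta$. Lift $g_2hg_1^{-1}$ to $\Gamma$ by Lemma \ref{lem:lift}, and compose
$\theta$ with the lift. We may thus assume that
\[
\theta G=\theta'G',\qquad\theta'u'-\theta u=\ell b\quad\text{with }b=(b_i)\in B.
\]
By the definition of a frame, $b_i=0$ for every exposed $i$.

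For each $i$ that is not exposed, choose $\phi_i\in\beta_iM_i^-$ with
$\phi_i(u)=a$. Define
\[
\psi(x)=\sum_{i\text{ not exposed}}\phi_i(\theta^{-1}x)\,b_i.
\]
This map is admissible with zero diagonal entries. It preserves $B$, since
$\phi_i(C)\subseteq O_i$. Hence $g=1+I(A)\psi$ belongs to $\Gamma$, and
$g\theta u=\theta u+\ell b=\theta'u'$.

Both $g$ and $g^{-1}$ act trivially on $B/I(A)B$. As
$\theta G\supseteq I(A)B$, it follows that $g\theta G=\theta G$. By
Proposition \ref{prop:adm}, the map $(\theta')^{-1}g\theta$ is the required
order isomorphism.
\end{proof}

\begin{corollary}\label{cor:dec}
The invariants in Theorem \ref{thm:main} are computable from $(A,u)$.
Consequently, stable isomorphism and unital isomorphism of stationary
AF-algebras are decidable for arbitrary nonnegative incidence matrices.
\end{corollary}

\begin{proof}
We use the standard algorithms for number fields, ideal factorization, class
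groups, principal ideals, $S$-units and lattices over Dedekind rings
\cite{Coh}. The finitely many types involved are determined by sets of primes
in a common Galois number field. So the blocks, the spectral data and the
matchings are computable. The choices fixed once and for all can be made by
taking the first suitable object in an enumeration.

Membership in $G$ is decidable. Indeed, $x\in G$ exactly when $A^nx\in\cL$ for
some $n$, and the sequence $A^nx+\cL$ is eventually periodic. The proof of
Lemma \ref{lem:comm} supplies $B^0$ and $d$. We can thus list representatives
of the finite group $G/dB^0$.

Lemma \ref{lem:bounded} describes the bounded maps by linear equations. For
each such map it also supplies a multiple that carries a given lattice into a
given lattice. Hence, whether a given bounded map carries a lattice into a
lattice can be tested on finitely many coset representatives. The same is true
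of the condition $\phi(G)\subseteq O_i$ for admissible $\phi$.

Now $M_i$ lies between the computable lattice of admissible maps with
$\phi(\cL)\subseteq O_i$ and a computable multiple of that lattice. It is
therefore found by a finite search. The same argument computes
$\Hom_\Z(O_j,O_i)$ and $\Hom_\Z(B_j,B_i)$. Linear algebra over the rings $O_i$
then gives the $\beta_i$, the primary invariants, a frame and $\bar\cE$. The
$S$-unit algorithm gives the groups $\bar U_\alpha$. All remaining steps take
place in finite sets.
\end{proof}

\section{Classification of $\fA_J$ in the case of nested types}\label{sec:chain}

We return to the matrices \eqref{eq:J} and find the invariants in closed form
for a large class of them. For a monic $h\in\Z[t]$ with $h(0)\neq0$, put
$R_h=\Z[t,t^{-1}]/(h)$. Let $f=t^N-m_1t^{N-1}-\dots-m_N$. By
\cite[Chapter 5]{BJO}, $G=K_0(\fA_J)$ is the additive group of $R_f$, and the
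class of the identity is $1$. The trace $\tau$ is evaluation at $\lambda$. A
nonzero element is positive exactly when its trace is positive.

Write $f=pg$, where $p$ is the minimal polynomial of $\lambda$. Put
$R=R_p=\Z[1/\lambda]\subseteq\R$. Say that $J$ has \emph{nested types} if the
types of the roots of $g$ are totally ordered by inclusion. Each of these
types is then Galois invariant. So the condition says that $g=g_1\cdots g_r$,
where $g_k\in\Z[t]$ is monic of degree $n_k\geq1$ and
\[
S_k=\Prim(g_k(0)),\qquad S_1\subsetneq\dots\subsetneq S_r,\qquad
g_k\equiv t^{n_k}\pmod q\quad\text{for }q\in S_k.
\]
We allow $r=0$ and $S_1=\varnothing$. The condition holds whenever
$\deg g\le1$ or $g(0)=\pm1$.

Put $Z_k=\Z[1/g_k(0)]$. Let $s$ be the number of indices $k$ with
$\Prim(p(0))\not\subseteq S_k$. By Lemma \ref{lem:bounded},
\begin{equation}\label{eq:s}
\Hom_\Z(R,Z_k)=0\iff k\le s.
\end{equation}
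Put $h_k=g_1\cdots g_k$, with $h_0=1$, and put $\fI_k=h_k(\lambda)R$. For
$1\le k\le s$, define
\[
Q_k=\fI_{k-1}/\fI_k,\qquad
\omega_k=\bigwedge_{j=0}^{n_k-1}\bigl(h_{k-1}(\lambda)\lambda^j\bigr)
\in{\textstyle\bigwedge^{n_k}}Q_k .
\]
The group $Q_k\cong R_{g_k}/(p)$ is a finite $Z_k$-module.

We need a known description of the generating tuples of a finite abelian group
(compare \cite{DG}).

\begin{lemma}\label{lem:nielsen}
Let $Z$ be a subring of $\Q$, let $Q$ be a finite $Z$-module, and let
$\pi,\pi'\colon Z^n\to Q$ be surjections. There is $\Phi\in\GL_n(Z)$ with
$\pi'\Phi=\pi$ if and only if $\pi e_1\wedge\dots\wedge\pi e_n$ and
$\pi'e_1\wedge\dots\wedge\pi'e_n$ differ by a factor in $Z^\times$. If in
addition $\pi e_1=\pi'e_1$ has maximal order in $Q$, then $\Phi$ can be chosen
to fix $e_1$.
\end{lemma}

\begin{proof}
Necessity is clear. Write $Q=\bigoplus_{k=1}^n\langle x_k\rangle$, where $x_k$
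has order $d_k$ and $d_n\mid\dots\mid d_1$. Regard $\pi$ as a matrix whose
$k$th row is read modulo $d_k$.

If $n\ge2$, elementary column operations turn the first row into
$(1,0,\dots,0)$. Since $d_1Q=0$, the last $n-1$ columns then generate
$\langle x_2,\dots,x_n\rangle$. Use them to turn the first column into $x_1$.
By induction we reach the tuple $(x_1,\dots,x_{n-1},zx_n)$. The exterior
product is unchanged by these operations, and it determines $z$ modulo $d_n$.
So the reduced forms of $\pi$ and $\pi'$ differ by a unit in the last column.

For the last assertion, the case $n=1$ is trivial. If $n\ge2$, take
$x_1=\pi e_1$. No operation on the first column is then needed.
\end{proof}

\begin{theorem}\label{thm:chain}
Let $J$ and $J'$ be of the form \eqref{eq:J}, and let $J$ have nested types.
Then $\fA_J\cong\fA_{J'}$ if and only if $J'$ has nested types and
\begin{enumerate}
\item[(a)] $R=R'$, $r=r'$, and $(S_k,n_k)=(S'_k,n'_k)$ for $k\le r$;
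\item[(b)] $\fI_k=\fI'_k$ for $k\le s$;
\item[(c)] $\omega'_k\in Z_k^\times\omega_k$ for $k\le s$.
\end{enumerate}
The same statement holds for stable isomorphism, with \textup{(c)} replaced by
\begin{enumerate}
\item[(c$'$)] there is $\kappa\in R^\times$ such that
$\omega'_k\in Z_k^\times\cdot(\bigwedge^{n_k}\kappa)\,\omega_k$ for all
$k\le s$.
\end{enumerate}
Here $\kappa$ acts on $Q_k$ by multiplication.
\end{theorem}

\begin{proof}
An order isomorphism multiplies the trace by some $\kappa>0$, and $\kappa=1$
if it is unital. Then $\kappa R=R'$. Comparing rings of multipliers gives
$R=R'$ and $\kappa\in R^\times$. Proposition \ref{prop:adm} shows that $J'$
has nested types and gives the rest of (a). We assume (a) from now on. Then
$s=s'$ by \eqref{eq:s}.

\emph{Step 1: the groups $R_{h_j}$.} For $k\le j$, the ideal $(h_{k-1})$ of
$R_{h_j}$ is isomorphic to $R_{g_k\cdots g_j}$. It is a $Z_k$-module, because
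$g_k\cdots g_j$ is congruent to a power of $t$ modulo each prime in $S_k$. Its
quotient by $(h_k)$ is $R_{g_k}=Z_k[t]/(g_k)$. Therefore
\[
R_{h_j}=E_1\oplus\dots\oplus E_j,
\]
where $E_k$ is the free $Z_k$-module with basis $h_{k-1}t^i$, $0\le i<n_k$.
Moreover, $(h_{k-1})=E_k\oplus\dots\oplus E_j$ is the largest subgroup that is
a $Z_k$-module.

\emph{Step 2: reduction to $s=r$.} Suppose $s<r$. Put $\bar G=R_{ph_s}$, and
let $G^\sharp$ be the kernel of $G\to\bar G$. Apply Step 1 to
$\ker\tau\cong R_g$. It shows that $G^\sharp\cong\bigoplus_{k>s}Z_k^{n_k}$,
and that $G^\sharp$ is the largest $Z_{s+1}$-module in $\ker\tau$. So every
order isomorphism descends to $\bar G$.

The constant term of $ph_s$ is a unit of $Z_{s+1}$. Hence
$\bar G\otimes Z_{s+1}$ is free, with a basis $1,t,t^2,\dots$. Lifting this
basis gives a retraction $G\otimes Z_{s+1}\to G^\sharp$ which kills $1$. Thus
$G\cong\bar G\oplus G^\sharp$, with trace $\tau\oplus0$ and unit $(1,0)$. It
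suffices to compare $\bar G$ and $\bar G'$, ordered by their traces. If $s=r$,
put $\bar G=G$.

\emph{Step 3: necessity.} Put $E=R_{h_s}$, and let $\pi\colon E\to R/\fI_s$ be
evaluation at $\lambda$. Since $p$ and $h_s$ have no common factor,
\begin{equation}\label{eq:pullback}
\bar G=\{(x,e)\in R\oplus E\mid x+\fI_s=\pi(e)\}.
\end{equation}
An order isomorphism preserves the kernel of the trace. It also maps
$\fI_s\oplus0$ into $R\oplus0$, by \eqref{eq:s} and $\fI_s\cong R$. Both
projections in \eqref{eq:pullback} are onto. So an order isomorphism has the
form $\kappa\oplus\Phi$, where $\Phi\colon E\to E'$ is an isomorphism. A map
of this form carries $\bar G$ onto $\bar G'$ exactly when
\begin{equation}\label{eq:Phi}
\fI_s=\fI'_s,\qquad\pi'\Phi=\kappa\pi.
\end{equation}

By Step 1, $\Phi$ maps $(h_k)$ onto $(h'_k)$. Applying $\pi$ and $\pi'$ gives
(b). On the successive quotients, $\Phi$ induces elements of
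$\GL_{n_k}(Z_k)$. Taking exterior powers gives (c$'$), and gives (c) when
$\kappa=1$.

\emph{Step 4: sufficiency.} Assume (b) and (c$'$). Since $-1\in Z_k^\times$,
we may take $\kappa>0$. Lemma \ref{lem:nielsen} gives isomorphisms
$\Phi_k\colon E_k\to E'_k$ with $\pi'\Phi_k\equiv\kappa\pi$ modulo $\fI_k$.

The difference $\kappa\pi-\pi'\Phi_k$ maps $E_k$ into $\fI_k/\fI_s$. This
group is the image under $\pi'$ of the $Z_k$-module
$E'_{k+1}\oplus\dots\oplus E'_s$. As $E_k$ is free, the difference lifts to a
map $\Psi_k$ into that module. The maps $\Phi_k+\Psi_k$ form a triangular
isomorphism $\Phi$ which satisfies \eqref{eq:Phi}.

Under (c), take $\kappa=1$. The element $1$ has maximal additive order in
$Q_1=R/\fI_1$. We can therefore choose $\Phi_1(1)=1$ and $\Psi_1(1)=0$. The
isomorphism is then unital. (If $s=0$, then $\bar G=R=\bar G'$ and there is
nothing to construct.)
\end{proof}

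When $\lambda$ is an integer, condition (c) follows from the others.

\begin{corollary}\label{cor:int}
Consider the matrices \eqref{eq:J} with nested types and $\lambda\in\Z$. Let
$I_k$ be the largest divisor of $g_k(\lambda)$ that is prime to $\lambda$.
Then
\[
\bigl(\Prim(\lambda);\ (S_1,n_1),\dots,(S_r,n_r);\ I_1,\dots,I_s\bigr)
\]
is a complete invariant of $\fA_J$, both for isomorphism and for stable
isomorphism.
\end{corollary}

\begin{proof}
Equality of these lists is equivalent to (a) and (b). We show that it implies
(c). The group $Q_k$ is cyclic, so there is nothing to prove if $n_k\ge2$.

Let $n_k=1$. By (b), the ratio $h'_{k-1}(\lambda')/h_{k-1}(\lambda)$ involves
only primes in $\Prim(\lambda)$. If such a prime divides $h_{k-1}(\lambda)$,
it divides $h_{k-1}(0)$, and so it lies in $S_k$. The same holds for
$h'_{k-1}(\lambda')$. Hence the ratio lies in $Z_k^\times$, which is (c).
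\end{proof}

\begin{remark}
Let $N\ge2$ and $\lambda=m_N$. Then $g(0)=1$, so $r=s=1$, $S_1=\varnothing$
and $n_1=N-1$. Also $I_1=g(\lambda)=\frac{df}{dt}(\lambda)$. Corollary
\ref{cor:int} thus reduces to the theorem from \cite{BJO} quoted in the
introduction. The two blocks are unrelated under $\prec$, and the group $C$ of
Section \ref{sec:hull} is $R\oplus E$. By \eqref{eq:pullback}, our index
$[C:G]$ equals their $I(J)$.
\end{remark}

\begin{remark}
Theorem \ref{thm:chain} covers all matrices with $N=2$. If $\lambda$ is
rational, Corollary \ref{cor:int} applies with $g=t+m_2/\lambda$. If $\lambda$
is irrational, the ring $\Z[1/\lambda]$ is a complete invariant. This ring
does not determine $J$, contrary to the last proposition of
\cite[Chapter 13]{BJO}. The first columns $(4,4)$ and $(8,16)$ both give
$\Z[\frac12,\sqrt2]$.
\end{remark}

\section{Three examples}\label{sec:ex}

The first two examples are pairs of matrices of the form \eqref{eq:J} with
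$N=4$. The third concerns general primitive matrices.

\begin{example}\label{ex:stable}
\emph{Stably isomorphic algebras $\fA_J$ which are not isomorphic.} Take the
first columns
\[
(18,412,1464,1440),\qquad(16,452,2208,2880).
\]
With $p=t^2-30t-72$, the characteristic polynomials are
\[
f=p\cdot(t+2)(t+10),\qquad f'=p\cdot(t+4)(t+10).
\]
Both have $S_1=\{2\}$, $S_2=\{2,5\}$ and $s=2$, and they share the ring $R$.
For a positive integer $b$ we have $R/(\lambda+b)\cong\Z[1/b]/(p(-b))$. Since
\[
p(-2)=-8,\qquad p(-4)=64,\qquad p(-10)=8\cdot41,
\]
we get $\fI_1=\fI'_1=R$ and $\fI_2=\fI'_2=(\lambda+10)$. Thus $Q_1=0$ and
$Q_2=\Z/41$.

Condition (c$'$) holds with $\kappa=(\lambda+4)/(\lambda+2)$, so the algebras
are stably isomorphic. In $Q_2$ we have $\omega_2=-8$ and $\omega'_2=-6$.
Modulo $41$, the generators $-1\equiv9^2$, $2\equiv17^2$ and $5\equiv13^2$ of
$Z_2^\times$ are squares, while $3$ is not. Hence (c) fails, and
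$\fA_J\not\cong\fA_{J'}$.
\end{example}

\begin{example}\label{ex:delta}
\emph{Algebras $\fA_J$ whose stabilizations are separated by $\delta$ alone.}
Take the first columns
\[
(6\cdot11,\ 19\cdot11^2,\ 16\cdot11^3,\ 4\cdot11^4),\qquad
(6\cdot11,\ 79\cdot11^2,\ 136\cdot11^3,\ 64\cdot11^4).
\]
Then $g=g'=(t+11)^2$, $p=t^2-88t-484$ and $p'=t^2-88t-7744$. Hence $r=s=1$ and
\[
\lambda=44+22\sqrt5,\qquad\lambda'=44+44\sqrt5,\qquad
R=R'=\Z[\tfrac1{22},\sqrt5].
\]
We have $\lambda+11=11\sqrt5\,(2+\sqrt5)$ and
$\lambda'+11=11\sqrt5\,(4+\sqrt5)$. The last factors have norms $-1$ and $11$,
so they are units of $R$. Thus $\fI_1=\fI'_1=5R$.

The group $\bigwedge^2Q_1\cong\Z/5$ is generated by $1\wedge\sqrt5$. In terms
of this generator, $\omega_1=2$ and $\omega'_1=4$. The units $\pm11^k$ of
$Z_1$ act as $\pm1$. A unit $x+y\sqrt5$ of $R$ acts as $x^2\equiv\pm1$. So
(c$'$) fails, and the algebras are not stably isomorphic.

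Now take $u=u'=0$. For both matrices the two blocks are unrelated under
$\prec$, the group $C$ is $R\oplus E$, and the index is $25$. The primary
invariants therefore agree. Let $q\equiv\pm2\pmod5$ be a prime, and choose
$b=\pm q$ with $b\equiv3\pmod5$. Define $\Phi(1)=1$ and $\Phi(t)=bt+2$. Then
$\pi'\Phi=\pi$. So $1\oplus\Phi$ maps $G$ into $G'$, and it is invertible
modulo $25$. By Lemma \ref{lem:count}, the lists $\nu$ agree. Only $\delta$
distinguishes the two groups.

The map $1\oplus\Phi$ preserves the unit and the trace, and it becomes an
isomorphism when $q$ is inverted. Hence
\[
\fA_J\otimes M_{q^\infty}\cong\fA_{J'}\otimes M_{q^\infty}
\qquad\text{for every prime }q\equiv\pm2\pmod5.
\]
\end{example}

\begin{example}\label{ex:wild}
\emph{The problem contains simultaneous similarity of pairs of matrices.} We
use the classical encoding of a pair of matrices by five subspaces. Let
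$P_1,P_2\in M_n(\mathbb F_2)$ and $(q_1,\dots,q_5)=(3,5,7,11,13)$. Let $X$ be
the kernel of the map
\begin{gather*}
\bigoplus_{k=1}^5\Z[1/q_k]^n\longrightarrow\mathbb F_2^n\oplus\mathbb F_2^n,\\
(x_k)\longmapsto(x_1+x_3+x_4+x_5,\ x_2+x_3+P_1x_4+P_2x_5).
\end{gather*}

An isomorphism $X\to X'$ is block diagonal, by Lemma \ref{lem:bounded}. The
group $X$ meets the $k$th summand in $2\Z[1/q_k]^n$, so the isomorphism
extends to the whole direct sum. It then induces an automorphism of
$\mathbb F_2^{2n}$ which preserves both axes and the diagonal, and which
carries the graph of $P_j$ to that of $P'_j$. Hence the two pairs are
simultaneously similar. Conversely, a similarity lifts to $\GL_n(\Z)$ and
gives $X\cong X'$.

It remains to realize $X$ as the group of infinitesimals of a positive matrix.
Put $d=5n$. Let $F$ be the matrix of $(x_k)\mapsto(q_kx_k)$ in a basis of
$X\cap\Z^d$, so that $X\cong\varinjlim(\Z^d,F)$. Choose an integer
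$b>\max|F_{ij}|$ and a power $\lambda>3db$ of $2$. Write $\Sigma x$ for the
sum of the coordinates of $x$, and $\mathbf1=(1,\dots,1)\in\Z^d$. Define
$\pi\colon\Z^{1+2d}\to\Z^{1+d}$ and $\sigma\colon\Z^{1+d}\to\Z^{1+2d}$ by
\begin{align*}
\pi(z,x,y)&=(z+\Sigma x+\Sigma y,\ x-y),\\
\sigma(z,x)&=((\lambda-2db)z-\Sigma Fx,\ bz\mathbf1+Fx,\ bz\mathbf1).
\end{align*}
Then $\pi\sigma=\lambda\oplus F$. The matrix $A=\sigma\pi$ has strictly
positive entries and constant column sum $\lambda$. Thus
$G(A)\cong\Z[\frac12]\oplus X$, strictly ordered by the first coordinate. Two
such matrices define stably isomorphic AF-algebras exactly when $(P_1,P_2)$
and $(P'_1,P'_2)$ are simultaneously similar.
\end{example}

\end{document}
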